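\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\T{\mathbb{T}}
\def\I{\mathcal{I}}
\def\A{\mathscr{A}}
\def\B{\mathscr{B}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dist}{dist}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title{\bf Global Attractor for the Weakly Damped\\
Cubic Schr\"odinger Equation on $\T^2$\\
in All Sobolev Spaces of Positive Index}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\small{\bf Abstract}\quad
We study the weakly damped, forced, defocusing cubic Schr\"odinger
equation on the square torus for data of infinite energy. For every
$0<s<1$, every damping coefficient and every force in $L^2(\T^2)$, we
prove that it has a global attractor in $H^s(\T^2)$. No smallness is
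assumed. Bounded sets of $H^s$ approach a fixed ball of $H^1$
exponentially fast, and the attractor is independent of $s$, bounded
in $H^2$ and finite dimensional. We also obtain an absorbing ball for
time-dependent forces which are merely bounded in $H^s$.}

\medskip
\noindent{\small{\bf Keywords:} nonlinear Schr\"odinger equation,
weak damping, global attractor, asymptotic smoothing, low regularity.}

\medskip
\noindent{\small{\bf MSC(2020):} 35Q55, 35B41, 37L30}

\section{Introduction}

This paper concerns the long time behavior of the weakly damped,
forced cubic Schr\"odinger equation
\begin{align}
&i\partial_tu+\Delta u+i\gamma u=|u|^2u+f,
 \qquad x\in\T^2,\ t\geq0,\label{NLS}\\
&u(0)=u_0\in H^s(\T^2).\label{data}
\end{align}
Here $\T^2=(\R/2\pi\Z)^2$, the unknown $u$ is complex-valued,
$\gamma>0$ is the damping coefficient and $f$ is a given force. We are
interested in $0<s<1$, where the energy of $u_0$ may be infinite.

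Without damping and forcing, \eqref{NLS} is the defocusing
mass-critical Schr\"odinger equation. Bourgain \cite{B1} proved local
well-posedness in $H^s(\T^2)$ for $s>0$, and the perturbative theory
fails in $L^2(\T^2)$ \cite{Ki}. The I-method gave global solutions for
$s>2/3$ \cite{DPST} and then for $s>3/5$ \cite{Sc}. Herr and Kwak
reached the whole range $s>0$, first for small mass \cite{HK1} and then
for arbitrary mass \cite{HK2}.

For the damped equation in one dimension, the attractor in the energy
space was constructed by Ghidaglia \cite{Gh} and Wang \cite{W}, and its
regularity is due to Goubet \cite{G1}. The one-dimensional theory also
extends to rough data: Molinet \cite{M} obtained a global attractor in
$L^2(\T)$ which is compact in $H^2(\T)$, and Goubet and Molinet
\cite{GM} obtained one in $L^2(\R)$. In two dimensions we refer to
\cite{Ab,G2,G3,KK}. The closest of these works is \cite{G3}, where the
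attractor in $H^1(\T^2)$ is shown to be compact in $H^2(\T^2)$. To our
knowledge, all the two-dimensional results require finite energy.

The one-dimensional arguments start from the fact that the mass
controls the phase space $L^2$. On $\T^2$ one has to work in $H^s$ with
$s>0$, and no conserved quantity controls this norm when $s<1$. The
theory of Herr and Kwak allows the norm to be multiplied by a constant
on each time interval of length about $1/\log\|u\|_{H^s}$. This rate of
growth is unbounded, so a fixed damping does not compensate it. Thus
even the boundedness of the solutions has to be proved.

We show that the global attractor exists in $H^s(\T^2)$ for every
$s>0$. We use Goubet's splitting $u=v+w$ \cite{G1,G3}, in which $w$ has
frequencies larger than $N$ and $v$ starts from the low frequencies of
$u_0$. For the KdV equation in negative Sobolev spaces, Li and Wu
\cite{LW} proved the decay of such a part $w$ by cutting the
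coefficients at an intermediate frequency and estimating a commutator.
Our Lemma \ref{lem:inc} is of this kind. In \cite{LW}, as in
\cite{Ts}, the uniform bounds come from the I-method. Here they come
from the splitting itself, with $N$ depending on the size $R$ of the
data as in Bourgain's high-low method \cite{B2}. We let the energy of
$v$ grow up to about $RN^{2-s}\log N$. This is smaller than $N^2$ by a
power of $N$, so the bulk of $v$ stays at frequencies far below those of
$w$. The gap makes $w$ decay at a rate comparable to $\gamma$. As $w$
decays it feeds less energy into $v$, and the solution ends in a ball
smaller than the one it started from. Iteration gives an absorbing ball.
The two deep results which we quote are the Strichartz estimate of
\cite{HK1} and the large mass bound of \cite{HK2}. We do not treat
$s=0$, the focusing sign, or other tori.

{\bf Notations.} We write $A\lesssim B$ if $A\leq CB$ with $C$
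depending only on $s$. Constants denoted by $C$ may also depend on
$\gamma$, on the size of the force and on the parameters indicated in
each statement. They do not depend on the frequencies $L,K,N$, which
are always dyadic. We put $F(u)=|u|^2u$ and
$\langle u,v\rangle=\int_{\T^2}u\bar v\,dx$. For $S\subset\Z^2$, $P_S$
is the Fourier projection onto $S$, and
\[
P_K=P_{[-K,K]^2},\qquad Q_K=1-P_K,\qquad u_K=(P_K-P_{K/2})u.
\]
The operators $P_K$ are bounded on $L^4(\T^2)$ uniformly in $K$. A
function is called \emph{smooth} if it belongs to
$L^\infty_tH^\sigma_x$ for all $\sigma$ on compact time intervals.

Our results are the following.

\begin{thm}\label{thm1}
Let $0<s<1$, $\gamma>0$, and let $f\in L^2(\T^2)$ be independent of
time. Then \eqref{NLS}--\eqref{data} is globally well-posed in
$H^s(\T^2)$, and its semigroup $S(t)$ has a global attractor $\A$ in
$H^s(\T^2)$. Moreover:
\begin{enumerate}
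\item[\rm(i)] There is a closed ball $\B$ of $H^1(\T^2)$ such that,
for every bounded set $X\subset H^s(\T^2)$,
\[
\sup_{u_0\in X}\dist_{H^s}\big(S(t)u_0,\B\big)\leq C(X)e^{-\gamma t/2},
\qquad t\geq0.
\]
\item[\rm(ii)] The set $\A$ does not depend on $s$. It is bounded in
$H^2(\T^2)$ and has finite fractal dimension in $H^\sigma(\T^2)$ for
$0\leq\sigma<2$.
\end{enumerate}
\end{thm}

The uniform bounds hold for a larger class of forces, for which the
energy may remain infinite forever:
\begin{equation}\label{force}
f=f_0+f_1(t),\qquad
\|f_0\|_{L^2}+\|f_1\|_{L^\infty(\R^+;H^s)}\leq\Phi,
\end{equation}
where $f_0$ is independent of time.

\begin{thm}\label{thm2}
Let $0<s<1$, $\gamma>0$, and let $f$ satisfy \eqref{force}. Then
\eqref{NLS}--\eqref{data} is globally well-posed in $H^s(\T^2)$. There
is $R_*=R_*(s,\gamma,\Phi)$ with the following property. For every
bounded set $X\subset H^s(\T^2)$, the solutions with $u_0\in X$ are
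bounded in $H^s$ uniformly for $t\geq0$, and
$\|u(t)\|_{H^s}\leq R_*$ for all $t\geq T(X)$.
\end{thm}

\section{Function Spaces and Multilinear Estimates}

In this section $L\geq4$, and $J$ is a compact interval with left
endpoint $t_0$ and
\begin{equation}\label{J}
|J|\leq1/\log L.
\end{equation}
Space-time norms are taken over $J\times\T^2$ unless otherwise stated.
For a right-continuous scalar function $h$ on $J$, let
\[
\|h\|_{V^2}^2=\sup_J|h|^2+
\sup_{r_0<\dots<r_k}\sum_{j=1}^k|h(r_j)-h(r_{j-1})|^2 ,
\]
where the points $r_j$ lie in $J$. We use the space $Y=Y(J)$ of
\cite{HTT}, denoted there by $Y^0$, and the dual norm:
\[
\|u\|_Y^2=\sum_{\xi\in\Z^2}\big\|e^{it|\xi|^2}\hat u(t,\xi)\big\|_{V^2}^2,
\qquad
\|G\|_{Y^*}=\sup_{\|z\|_Y\leq1}\Big|\int_J\langle G,z\rangle\,dt\Big|.
\]
Clearly $\|u\|_{L^\infty_tL^2_x}\leq\|u\|_Y$ and
$\|e^{it\Delta}\phi\|_Y=\|\phi\|_{L^2}$. A Fourier multiplier acts on
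$Y$ with norm at most the supremum of its symbol, and
$\|u\|_Y^2=\sum_S\|P_Su\|_Y^2$ for every partition of $\Z^2$. The norm
on the union of two adjacent intervals is bounded by a constant times
the sum of the norms. For
$\I G(t)=\int_{t_0}^te^{i(t-t')\Delta}G(t')\,dt'$ we have (see
\cite{HTT})
\begin{equation}\label{duh}
\|\I G\|_Y\lesssim\|G\|_{Y^*}\leq\|G\|_{L^1_tL^2_x}.
\end{equation}

Let $m$ be the Fourier multiplier with symbol
$m(\xi)=\max\{1,|\xi|/L\}^s$. In the spirit of \cite{HK1}, we use norms
adapted to the frequency $L$:
\begin{gather*}
\|\phi\|_{H_L}=\|m\phi\|_{L^2},\qquad \|u\|_{Y_L}=\|mu\|_Y,\qquad
\|G\|_{Y_L^*}=\|mG\|_{Y^*},\\
\|u\|_Z=\|u\|_{L^4}+L^{-s}\|u\|_{Y_L}.
\end{gather*}
For $\sigma\geq s$ and $N\geq L$,
\begin{equation}\label{HL}
\begin{gathered}
\|\phi\|_{L^2}\leq\|\phi\|_{H_L}\leq\|\phi\|_{H^s}
\lesssim L^s\|\phi\|_{H_L},\qquad
\|Q_N\phi\|_{H_L}\leq L^{-s}\|\phi\|_{H^s},\\
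\|\phi\|_{H_L}\leq\|\phi\|_{L^2}+L^{-\sigma}\|\phi\|_{H^\sigma}.
\end{gathered}
\end{equation}
For $0\leq r'-r\leq1$ we have
$|\int_r^{r'}e^{it|\xi|^2}dt|^2\lesssim(r'-r)(1+|\xi|^2)^{-1}$. Since
$m(\xi)^2\leq1+|\xi|^2$, this gives
$\|\I f_0\|_{Y_L}\lesssim|J|^{1/2}\|f_0\|_{L^2}$. Together with
\eqref{duh}, for $f$ as in \eqref{force},
\begin{equation}\label{If}
\|\I f\|_{Y_L}\lesssim|J|^{1/2}\Phi.
\end{equation}

\begin{lem}[\cite{HK1}]\label{lem:str}
If $S$ lies in a square of side $2K$, then
\[
\|P_Su\|_{L^4}\lesssim\max\{1,K/L^2\}^{s/4}\|P_Su\|_Y .
\]
\end{lem}

\begin{proof}
By \cite[Theorem 1.2]{HK1}, the $L^4$ norm of $e^{it\Delta}P_S\phi$ on
a time interval of length $1/\log\#S$ is $\lesssim\|\phi\|_{L^2}$. The
interval $J$ is covered by $O(1+\log K/\log L)$ such intervals. The
estimate passes from free solutions to $Y$ through the embeddings
$Y\subset V^2_\Delta\subset U^4_\Delta$ of \cite{HHK,HTT}.
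\end{proof}

\begin{lem}\label{lem:bil}
We have
\begin{gather}
\|u\|_Z\lesssim\|u\|_{Y_L},\qquad
\|Q_Ku\|_Z\lesssim(L/K)^s\|u\|_{Y_L}\quad(L\leq K\leq L^2),\label{Z}\\
\|uz\|_{L^2}\lesssim\|u\|_Z\|z\|_Y.\label{bil}
\end{gather}
If $|J|\leq L^{-8}$, then also $\|u\|_Z\lesssim L^{-s}\|u\|_{Y_L}$.
\end{lem}

\begin{proof}
Lemma \ref{lem:str} gives
\begin{equation}\label{tail}
\sum_{K>L^2}\Big(\frac K{L^2}\Big)^{s/4}\|u_K\|_{L^4}
\lesssim\sum_{K>L^2}\Big(\frac K{L^2}\Big)^{s/2}
\Big(\frac LK\Big)^s\|u\|_{Y_L}\lesssim L^{-s}\|u\|_{Y_L}.
\end{equation}
On frequencies at most $L^2$ the lemma has no loss, and \eqref{Z}
follows. The last assertion follows from \eqref{tail} and Bernstein's
inequality $\|P_{L^2}u\|_{L^4}\lesssim|J|^{1/4}L\|u\|_Y$.

For \eqref{bil}, let $a=P_Ka$ with $K\geq L^2$, and tile $\Z^2$ by
squares $S$ of side $K$. The spatial Fourier supports of the products
$aP_Sz$ have bounded overlap. Hence
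\[
\|az\|_{L^2}^2\lesssim\sum_S\|a\|_{L^4}^2\|P_Sz\|_{L^4}^2
\lesssim(K/L^2)^{s/2}\|a\|_{L^4}^2\|z\|_Y^2 .
\]
We apply this to $P_{L^2}u$ and to each $u_K$ with $K>L^2$, and sum by
\eqref{tail}.
\end{proof}

In the next lemma any factor of the product may be conjugated.

\begin{lem}\label{lem:tri}
We have
\begin{equation}\label{T0}
\|u_1u_2u_3\|_{Y^*}\lesssim\|u_1\|_Y\|u_2\|_Z\|u_3\|_Z ,
\end{equation}
and, for every $\beta>0$,
\begin{equation}\label{T1}
\|m^\beta(u_1u_2u_3)\|_{Y^*}\lesssim_\beta
\sum_{\{i,j,k\}=\{1,2,3\}}\|m^\beta u_i\|_Y\|u_j\|_Z\|u_k\|_Z .
\end{equation}
\end{lem}

\begin{proof}
The first estimate follows from the Cauchy--Schwarz inequality and
\eqref{bil}. Put $G=u_1u_2u_3$. Decomposing the test function
dyadically, we get
\[
\|m^\beta G\|_{Y^*}^2\lesssim_\beta\|P_LG\|_{Y^*}^2
+\sum_{K>L}(K/L)^{2s\beta}\|G_K\|_{Y^*}^2 .
\]
The first term is bounded by \eqref{T0}. The product of the three
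functions $P_{K/8}u_j$ does not contribute to $G_K$, and the $P_K$ are
uniformly bounded on $Z$. So \eqref{T0} gives
\[
\|G_K\|_{Y^*}\lesssim\sum_{\{i,j,k\}=\{1,2,3\}}
\|Q_{K/8}u_i\|_Y\|u_j\|_Z\|u_k\|_Z .
\]
It remains to note that
$\sum_{K>L}(K/L)^{2s\beta}\|Q_{K/8}u\|_Y^2\lesssim_\beta\|m^\beta u\|_Y^2$.
\end{proof}

In particular, by \eqref{T1} with $\beta=1$ and \eqref{Z},
\begin{equation}\label{diff}
\|F(U+d)-F(U)\|_{Y_L^*}\lesssim
\big(\|U\|_{Y_L}+\|d\|_{Y_L}\big)\big(\|U\|_Z+\|d\|_{Y_L}\big)\|d\|_{Y_L}.
\end{equation}

Finally we estimate the action of low frequencies on much higher ones.
The gain comes from a commutator in one case and from the absence of
resonances in the other.

\begin{lem}\label{lem:gain}
Let $L\leq K\leq L^2$ and $N\geq100K$. Suppose that $a_j=P_Ka_j$ for
$j=1,2$ and $z=Q_Nz$. Then, for $\theta\in\{0,1\}$,
\begin{align}
\Big|\im\int_J\!\int_{\T^2}|a_1|^2\,(m^{-1}z)\,\overline{mz}\,dx\,dt\Big|
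&\lesssim\frac KN\|a_1\|_Y^2\|z\|_Y^2,\label{comm}\\
\Big|\int_J\!\int_{\T^2}a_1a_2\,\overline{m^{-\theta}z}\;
\overline{m^\theta z}\,dx\,dt\Big|
&\lesssim\frac KN\|a_1\|_Y\|a_2\|_Y\|z\|_Y^2.\label{nonres}
\end{align}
\end{lem}

\begin{proof}
Tile $\Z^2$ by squares $S$ of side $K$ and put $z_S=P_Sz$. Lemma
\ref{lem:str} applies without loss to $a_j$ and to $z_S$.

In \eqref{comm}, only pairs of squares $S,S'$ at distance $O(K)$
interact. For such a pair with $z_S,z_{S'}\neq0$, let $\mu$ be the value
of $m$ at a point of $S\setminus[-N,N]^2$. Then $m/\mu=1+O(K/N)$ on the
Fourier supports of $z_S$ and $z_{S'}$. We write
\[
(m^{-1}z_S)\overline{mz_{S'}}-z_S\overline{z_{S'}}
=\Big(\big(\tfrac\mu m-1\big)z_S\Big)\overline{\tfrac m\mu z_{S'}}
+z_S\,\overline{\big(\tfrac m\mu-1\big)z_{S'}} .
\]
By H\"older's inequality in $L^4$, the integral of this expression
against $|a_1|^2$ is
$O\big(\frac KN\|a_1\|_Y^2\|z_S\|_Y\|z_{S'}\|_Y\big)$. The subtracted
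terms add up to $\iint|a_1|^2|z|^2$, which is real. Summing over the
pairs by the Cauchy--Schwarz inequality, we obtain \eqref{comm}.

In \eqref{nonres}, only pairs with $\dist(S,-S')\lesssim K$ interact,
and the values of $m$ on such a pair are comparable. So it suffices to
prove
\begin{equation}\label{four}
\Big|\int_J\!\int_{\T^2}a_1a_2\bar z_1\bar z_2\,dx\,dt\Big|\lesssim
\frac KN\|a_1\|_Y\|a_2\|_Y\|z_1\|_Y\|z_2\|_Y
\end{equation}
when each $z_j=Q_Nz_j$ has frequencies in one square. Let $u$ be any of
the four functions, extended by zero outside $J$. Let $\Lambda=N^2/4$,
and fix a Schwartz function $\psi$ with integral $1$ and Fourier support
in $[-1,1]$. Put
\[
u^\flat(t)=\int_\R\Lambda\psi(\Lambda r)e^{ir\Delta}u(t-r)\,dr,
\qquad u^\sharp=u-u^\flat .
\]
The function $e^{ir\Delta}u(\cdot-r)$ is supported in $J+r$ and has the
same $Y$ norm as $u$. By Minkowski's inequality, both $u$ and $u^\flat$
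are therefore bounded by $O(\|u\|_Y)$ in $L^4(\R\times\T^2)$, and by
$O(K\|u\|_Y)$ in $L^\infty(\R\times\T^2)$. A scalar function $h$
extended by zero satisfies
$\|h-h(\cdot-r)\|_{L^2(\R)}^2\lesssim|r|\,\|h\|_{V^2}^2$. Hence
\[
\|u^\sharp\|_{L^2(\R\times\T^2)}\lesssim N^{-1}\|u\|_Y .
\]
The space-time Fourier transform of $u^\flat$ is supported where
$|\omega+|\xi|^2|\leq\Lambda$, with $\omega$ the time frequency. If
$\xi_j$ and $\eta_j$ are spatial frequencies of $a_j$ and $z_j$, then
\[
|\eta_1|^2+|\eta_2|^2-|\xi_1|^2-|\xi_2|^2\geq2N^2-4K^2>4\Lambda .
\]
So the integral of
$a_1^\flat a_2^\flat\overline{z_1^\flat}\,\overline{z_2^\flat}$ over
$\R\times\T^2$ vanishes. By telescoping, the integral in \eqref{four}
is a sum of four terms. Each has one factor $u^\sharp$ and three factors
of the form $u$ or $u^\flat$. We put the first in $L^2$, one of the
others in $L^\infty$ and the remaining two in $L^4$. This proves
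\eqref{four}.
\end{proof}

\section{Well-posedness and Short-Time Bounds}

From here to the end of Section 4, the force satisfies \eqref{force}.

\subsection{The Local Well-posedness}

\begin{prop}\label{prop:lwp}
For every $R$ there is $\tau_0=\tau_0(R,s,\gamma,\Phi)>0$ such that, if
$\|u_0\|_{H^s}\leq R$, then \eqref{NLS}--\eqref{data} has a unique
solution in $C([0,\tau_0];H^s)\cap Y_L$. In this space the solution is
a Lipschitz function of
$(u_0,f_0,f_1)\in H^s\times L^2\times L^1_tH^s$ within the given bounds.
If $u_0$ and $f$ are smooth, then $u$ is smooth as long as its $H^s$
norm stays bounded.
\end{prop}

\begin{proof}
As a set, $Y_L$ does not depend on $L$. Take $\tau_0=L^{-8}$. By Lemmas
\ref{lem:bil} and \ref{lem:tri},
\[
\|u_1u_2u_3\|_{Y_L^*}\lesssim L^{-2s}\prod_{j=1}^3\|u_j\|_{Y_L}.
\]
Choose $L$ so large that $L^{-s}(R+\Phi)$ and $\gamma\tau_0$ are small.
By \eqref{duh} and \eqref{If}, the Duhamel map is then a contraction on
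a ball of radius $O(R+\Phi)$ in $C_tH^s\cap Y_L$. The same estimates
give uniqueness and Lipschitz dependence. Estimate \eqref{T1} is linear
in the higher norm. It therefore propagates this norm over time steps
which depend only on $R,s,\gamma,\Phi$ and $\beta$.
\end{proof}

Thus every solution is a limit of the smooth solutions with data
$P_Ku_0$ and force $P_Kf$, and these projections do not increase any of
the norms in our hypotheses. Pairing \eqref{NLS} with $u$ and taking the
imaginary part gives
\begin{equation}\label{mass}
\|u(t)\|_{L^2}\leq e^{-\gamma t}\|u_0\|_{L^2}+(1-e^{-\gamma t})\Phi/\gamma .
\end{equation}

\subsection{Bounds on Logarithmic Time Intervals}

We begin with a perturbation lemma for the equation
\begin{equation}\label{pert}
i\partial_td+\Delta d+i\gamma d=\Pi\big(F(U+d)-F(U)\big)+g,
\end{equation}
where $\Pi$ is the identity or one of the projections $Q_N$. The proof
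of Proposition \ref{prop:lwp} also gives the local theory for
\eqref{pert}.

\begin{lem}\label{lem:pert}
For every $B\geq1$ there are $L_0,C,\varepsilon_0>0$, depending only on
$B,s,\gamma$, with the following property. Let $L\geq L_0$, let $J$
satisfy \eqref{J}, and let $U,g,d(t_0)$ be smooth, with
\[
\|U\|_{Y_L}\leq B,\qquad
\varepsilon:=\|d(t_0)\|_{H_L}+\|\I g\|_{Y_L}\leq\varepsilon_0 .
\]
Then the solution of \eqref{pert} exists on $J$, and
$\|d\|_{Y_L}\leq C\varepsilon$.
\end{lem}

\begin{proof}
Let $\eta=c/B$ with $c$ small. Since $\|U\|_{L^4}\lesssim B$, we can cut
$J$ into at most $C(B)$ intervals on which $\|U\|_{L^4}\leq\eta$. Let
$[a,b]$ be one of them. The function $y(t)=\|d\|_{Y_L([a,t])}$ is
continuous because $d$ is smooth. By \eqref{duh} and \eqref{diff},
\[
y\leq\|d(a)\|_{H_L}+2\varepsilon+C_s\gamma|J|\,y
+C_s(B+y)(\eta+L^{-s}B+y)\,y .
\]
If $L$ is large and $y\leq\eta$, the last two terms add up to at most
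$y/2$. By continuity, $y\leq2\|d(a)\|_{H_L}+4\varepsilon$ on $[a,b]$,
provided this number is less than $\eta$. For small $\varepsilon_0$ we
can repeat the argument on all the intervals. The resulting bound also
shows that the solution extends to $J$.
\end{proof}

The following is Theorem 1.2 of Herr and Kwak \cite{HK2}, in the
quantitative form which appears as (7.39) in the arXiv version of that
paper.

\begin{prop}[\cite{HK2}]\label{prop:HK}
Let $s>0$ and $A>0$. For $\phi\in H^s(\T^2)$ with
$\|\phi\|_{L^2}\leq A$, the solution of
$i\partial_tU+\Delta U=|U|^2U$, $U(0)=\phi$, is global. There is
$C=C(s,A)$ such that, for all $T>0$,
\[
\|U\|_{L^4([0,T]\times\T^2)}\leq
C+C\Big((2^{CT}-1)\log\big(e+\|\phi\|_{H^s}\big)\Big)^{1/4}.
\]
\end{prop}

We transfer this bound to the damped and forced equation.

\begin{prop}\label{prop:short}
For every $A\geq1$ there are $L_1$ and $B\geq1$, depending only on
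$A,s,\gamma,\Phi$, with the following property. If $L\geq L_1$, $J$
satisfies \eqref{J} and $\|u(t_0)\|_{H_L}\leq A$, then the solution of
\eqref{NLS} exists on $J$, and $\|u\|_{Y_L(J)}\leq B$.
\end{prop}

\begin{proof}
By Proposition \ref{prop:lwp} we may assume that $u(t_0)$ and $f$ are
smooth. Let $U$ be the solution of the equation without damping and
forcing such that $U(t_0)=u(t_0)$. By \eqref{HL},
$\|U(t_0)\|_{L^2}\leq A$ and $\|U(t_0)\|_{H^s}\lesssim AL^s$.
Proposition \ref{prop:HK} with $T=1/\log L$ gives
$\|U\|_{L^4(J\times\T^2)}\leq C(A)$.

Let $\eta>0$ be small depending only on $s$. Cut $J$ into
$\ell\leq C(A)$ intervals on which $\|U\|_{L^4}\leq\eta$. On such an
interval $[a,b]$, the function $y(t)=\|U\|_{Y_L([a,t])}$ satisfies
\[
y\leq\|U(a)\|_{H_L}+C_s(\eta+L^{-s}y)^2y
\]
by \eqref{T1}. Hence $y\leq2\|U(a)\|_{H_L}$ as long as
$L^{-s}y\leq\eta$. If $L^s>2^\ell A/\eta$, a continuity argument on
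each interval in turn gives $\|U\|_{Y_L(J)}\leq C(A)$.

The difference $d=u-U$ solves \eqref{pert} with $\Pi=1$,
$g=f-i\gamma U$ and $d(t_0)=0$. By \eqref{duh} and \eqref{If},
$\|\I g\|_{Y_L}\leq C(\log L)^{-1/2}$. For large $L$, Lemma
\ref{lem:pert} shows that $d$ exists on $J$ and $\|d\|_{Y_L}\leq1$.
\end{proof}

\section{Splitting of the Solution and Absorbing Sets}

Fix an integer $n\geq16/s^2$. For a large dyadic number $\lambda$ we set
\begin{equation}\label{par}
L=\lambda^n,\quad K=\lambda L,\quad N=\lambda^2L,\quad
R=R_\lambda=\lambda^{-5}L^s,\quad \tau=\frac1{\log L}.
\end{equation}
Note that $N\leq L^2$, that $1\leq R_\lambda\to\infty$, and that
$\lambda^{-s}=o(\tau)$ as $\lambda\to\infty$. Put $t_j=j\tau$ and
$J_j=[t_j,t_{j+1}]$.

Fix $M\geq1+\Phi/\gamma$ and suppose that
\begin{equation}\label{size}
\|u_0\|_{L^2}\leq M,\qquad\|u_0\|_{H^s}\leq R .
\end{equation}
By \eqref{mass}, $\|u(t)\|_{L^2}\leq M$ as long as $u$ exists. In this
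section the constants $C$ depend only on $s,\gamma,\Phi,M$, and
$\lambda$ is large in terms of these quantities. We assume for the
moment that $u_0$ and $f$ are smooth.

We write $u=v+w$, where, with $h=F(u)-F(u-w)$,
\begin{align}
i\partial_tw+\Delta w+i\gamma w&=Q_N(h+f_1),&w(0)&=Q_Nu_0,\label{w}\\
i\partial_tv+\Delta v+i\gamma v&=F(v)+f_0+P_N(h+f_1),&v(0)&=P_Nu_0.\label{v}
\end{align}
Thus $w$ is defined by \eqref{w}, it satisfies $w=Q_Nw$, and $v=u-w$
then solves \eqref{v}.

Call an integer $k\geq0$ \emph{admissible} if $u$ and $w$ exist on
$[0,t_k]$ and
\begin{equation}\label{adm}
\|u(t_j)\|_{H_L}\leq M+3,\qquad\|w(t_j)\|_{H_L}\leq\lambda^{-4},
\qquad0\leq j\leq k.
\end{equation}
By \eqref{HL} and \eqref{size}, $0$ is admissible. In the next two
subsections we assume that $k$ is admissible, and we prove estimates on
$[0,t_{k+1}]$ which do not depend on $k$.

Put $\phi=L^{-s}\|f_1\|_{L^\infty_tH^s}$, so that
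$\|Q_Nf_1(t)\|_{H_L}\leq\phi\leq C\lambda^{-5}$. We apply Proposition
\ref{prop:short} with $A=M+3$. We then apply Lemma \ref{lem:pert} with
$U=u$, $d=-w$, $\Pi=Q_N$ and $g=-Q_Nf_1$. It follows that $u$ and $w$
exist on $[0,t_{k+1}]$, and that for $j\leq k$,
\begin{equation}\label{loc}
\|u\|_{Y_L(J_j)}\leq C,\qquad
\|w\|_{Y_L(J_j)}\leq C\big(\|w(t_j)\|_{H_L}+\phi\big)\leq1 .
\end{equation}

\subsection{Decay of $w$ in $H^s(\T^2)$}

\begin{lem}\label{lem:inc}
For $j\leq k$ and $t\in J_j$,
\[
\Big|\im\int_{t_j}^t\langle mh,mw\rangle\,dt'\Big|
\leq C\lambda^{-s}\|w\|_{Y_L(J_j)}^2 .
\]
\end{lem}

\begin{proof}
We work on $[t_j,t]$. Let $a=P_Ku$ and $b=Q_Ku$. Expanding
\[
h=2|u|^2w+u^2\bar w-\bar uw^2-2u|w|^2+|w|^2w ,
\]
we find $h=2|a|^2w+a^2\bar w+h'$. Up to conjugation, each monomial of
$h'$ contains a factor $w$ and a second factor equal to $b$ or $w$. In
every term on the right of \eqref{T1}, at least one of these two factors
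is measured in $Z$. By \eqref{Z} and \eqref{loc},
\[
\|b\|_Z\leq C\lambda^{-s},\qquad
\|w\|_Z\lesssim\lambda^{-2s}\|w\|_{Y_L}.
\]
Hence $\|h'\|_{Y_L^*}\leq C\lambda^{-s}\|w\|_{Y_L}$, which bounds the
contribution of $h'$. With $z=mw$, the contributions of $2|a|^2w$ and
$a^2\bar w$ are the expressions in \eqref{comm} and in \eqref{nonres}
with $\theta=1$. They are at most $C\lambda^{-1}\|w\|_{Y_L}^2$.
\end{proof}

\begin{lem}\label{lem:w}
For $0\leq t\leq t_{k+1}$,
\begin{equation}\label{wdecay}
\|w(t)\|_{H^s}\leq C\big(Re^{-\gamma t/2}+\|f_1\|_{L^\infty_tH^s}\big).
\end{equation}
\end{lem}

\begin{proof}
Put $y(t)=\|w(t)\|_{H_L}^2$. On $J_j$ let
$\rho(t)=2\im\int_{t_j}^t\langle mh,mw\rangle\,dt'$. From \eqref{w},
\[
y'\leq-2\gamma y+2\phi\sqrt y+\rho'
\leq-\tfrac32\gamma y+2\gamma^{-1}\phi^2+\rho' .
\]
An integration by parts gives
\begin{equation}\label{ibp}
\Big|\int_{J_j}e^{-c(t_{j+1}-t)}\rho'(t)\,dt\Big|\leq2\sup_{J_j}|\rho|
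\qquad\text{for every }c>0.
\end{equation}
By Lemma \ref{lem:inc} and \eqref{loc},
$\sup_{J_j}|\rho|\leq C\lambda^{-s}(y(t_j)+\phi^2)$. Therefore
\begin{align*}
y(t_{j+1})&\leq\big(e^{-3\gamma\tau/2}+C\lambda^{-s}\big)y(t_j)
+\big(2\gamma^{-1}\tau+C\lambda^{-s}\big)\phi^2\\
&\leq e^{-\gamma\tau}y(t_j)+3\gamma^{-1}\tau\phi^2 ,
\end{align*}
where we used $\lambda^{-s}=o(\tau)$. Iteration gives
\[
y(t_j)\leq e^{-\gamma t_j}y(0)+C\phi^2,\qquad j\leq k+1.
\]
The intermediate times are covered by \eqref{loc}. Since
$y(0)\leq L^{-2s}R^2$, the estimate follows from \eqref{HL}.
\end{proof}

\subsection{Regularity of $v$}

\begin{lem}\label{lem:v}
For $0\leq t\leq t_{k+1}$,
\begin{equation}\label{vbound}
\|v(t)\|_{H^1}^2\leq\tfrac12\lambda^5L^{2-s}\big(Re^{-\gamma t/2}+1\big)
\leq L^2 .
\end{equation}
\end{lem}

\begin{proof}
By \eqref{loc}, $\|v(t)\|_{L^2}\leq M+1$ and
$\|v\|_{Y_L(J_j)}\leq C$. Let
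\[
E=\|\nabla v\|_{L^2}^2+\tfrac12\|v\|_{L^4}^4+2\re\langle f_0,v\rangle,
\qquad G=-\Delta v+F(v)+f_0 .
\]
Equation \eqref{v} reads $\partial_tv=-iG-\gamma v-iP_N(h+f_1)$, and
$E'=2\re\langle G,\partial_tv\rangle$. Since
$\re\langle G,v\rangle\geq E-\re\langle f_0,v\rangle$, we get
\begin{equation}\label{E}
E'+2\gamma E\leq C+2|\langle P_NG,h+f_1\rangle| .
\end{equation}

We estimate the last term on $J_j$. By \eqref{Z}, \eqref{loc} and
\eqref{wdecay},
\[
\|w\|_{L^4}+\|w\|_{L^\infty_tL^2_x}\lesssim(L/N)^s\|w\|_{Y_L}
\leq C\delta_j,\qquad
\delta_j:=N^{-s}\big(Re^{-\gamma t_j/2}+1\big).
\]
Since $|h|\lesssim(|u|^2+|w|^2)|w|$, H\"older's inequality gives
\[
\|h\|_{L^{4/3}}+\|h\|_{L^2_tL^1_x}\leq C\delta_j,\qquad
\|F(v)\|_{L^2_tL^1_x}\leq\|v\|_{L^4}^2\|v\|_{L^\infty_tL^2_x}\leq C.
\]
By Lemma \ref{lem:str} and Bernstein's inequality,
\[
\|P_N\Delta v\|_{L^4}+\|P_N(F(v)+f_0)\|_{L^2_tL^\infty_x}\leq CN^2 .
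\]
Hence $\int_{J_j}|\langle P_NG,h\rangle|\,dt\leq CN^2\delta_j$. For the
term containing $f_1$ we use
\[
\|P_NG\|_{H^{-s}}\lesssim N^{2-s}\|v\|_{L^2}+N^{1-s}\|F(v)\|_{L^1}
+\|f_0\|_{L^2}.
\]
It gives
$\int_{J_j}|\langle P_NG,f_1\rangle|\,dt\leq CN^{2-s}\leq CN^2\delta_j$.

The inequality $\|v\|_{L^4}^4\lesssim\|v\|_{L^2}^2\|v\|_{H^1}^2$ and the
bound $R\leq N^s$ imply
\[
E(0)\leq CN^{2-2s}R^2\leq CN^{2-s}R .
\]
We now integrate \eqref{E}. Since $\|v\|_{H^1}^2\leq E+C$,
\begin{align*}
\|v(t)\|_{H^1}^2&\leq CN^{2-s}Re^{-2\gamma t}+C
+CN^2\sum_{t_j<t}e^{-2\gamma(t-t_j)}\delta_j\\
&\leq C\tau^{-1}N^{2-s}\big(Re^{-\gamma t/2}+1\big).
\end{align*}
Here $\tau^{-1}N^{2-s}\leq n(\log\lambda)\lambda^4L^{2-s}$, so the first
inequality in \eqref{vbound} holds for large $\lambda$. The second
follows from $1\leq R=\lambda^{-5}L^s$.
\end{proof}

\subsection{The Global Well-posedness and Absorbing Sets}

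\begin{prop}\label{prop:main}
For every $M\geq1+\Phi/\gamma$ there are $\lambda_0(M)$ and $C$ with the
following property. Let $\lambda\geq\lambda_0(M)$, let $u_0$ satisfy
\eqref{size}, and let $f$ satisfy \eqref{force}. Then the solution is
global, and for every $t\geq0$ it can be written as $u(t)=v(t)+w(t)$
with \eqref{wdecay} and \eqref{vbound}. Moreover,
\begin{equation}\label{shrink}
\|u(t)\|_{H^s}\leq R_{\lambda/2}\qquad\text{for }
t\geq2\gamma^{-1}\log R_\lambda .
\end{equation}
\end{prop}

\begin{proof}
Let $u_0$ and $f$ first be smooth, and let $k$ be admissible. By
\eqref{wdecay} and \eqref{HL},
\[
\|w(t_{k+1})\|_{H_L}\leq CL^{-s}(R+\Phi)\leq C\lambda^{-5}\leq\lambda^{-4}.
\]
By \eqref{vbound} and \eqref{HL}, at time $t_{k+1}$,
\[
\|u\|_{H_L}\leq\|v\|_{L^2}+L^{-1}\|v\|_{H^1}+\|w\|_{H_L}\leq M+3 .
\]
So $k+1$ is admissible. By induction the solution is global, and
\eqref{wdecay} and \eqref{vbound} hold for all $t\geq0$.

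If $t\geq2\gamma^{-1}\log R$, then $\|w(t)\|_{H^s}\leq C$. By
interpolation and $ns^2\geq16$, we also have
\[
\|v(t)\|_{H^s}\leq C\big(\lambda^5L^{2-s}\big)^{s/2}
\leq C\lambda^{5/2-8}L^s=C\lambda^{-1/2}R_\lambda .
\]
Since $R_{\lambda/2}=2^{5-ns}R_\lambda\to\infty$, this proves
\eqref{shrink} for large $\lambda$.

In general we replace $u_0$ and $f$ by their projections onto bounded
frequencies. The corresponding solutions are bounded in $H^s$ uniformly
for $t\geq0$. By Proposition \ref{prop:lwp} they converge in
$C([0,T];H^s)$, for every $T$, to the solution $u$. For fixed $t$ we
take a weak limit in $H^1$ of a subsequence of the parts $v(t)$. This
gives the decomposition of $u(t)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
A bounded set $X$ satisfies \eqref{size} for some $M$ and some
$\lambda\geq\lambda_0(M)$. Propositions \ref{prop:lwp} and
\ref{prop:main} give global well-posedness, and a bound in $H^s$ which
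is uniform in $t\geq0$ and $u_0\in X$.

Put $M_*=1+\Phi/\gamma$, fix a dyadic $\lambda_*\geq\lambda_0(M_*)$, and
let $R_*=R_{\lambda_*}$. By \eqref{mass}, from some time depending only
on $X$ onwards we have $\|u(t)\|_{L^2}\leq M_*$ and
$\|u(t)\|_{H^s}\leq R_\lambda$, for some $\lambda\geq\lambda_*$.
Condition \eqref{force} is invariant under forward time translations. So
we can apply \eqref{shrink} with $M=M_*$, successively for
$\lambda,\lambda/2,\dots,\lambda_*$. After these finitely many steps,
\begin{equation}\label{abs}
\|u(t)\|_{L^2}\leq M_*,\qquad\|u(t)\|_{H^s}\leq R_*,
\qquad t\geq T(X).
\end{equation}
This completes the proof.
\end{proof}

\section{Existence and Regularity of the Global Attractor}

We now take $f=f_0\in L^2(\T^2)$ and $f_1=0$. By Theorem \ref{thm2} and
Proposition \ref{prop:lwp}, the equation defines a continuous semigroup
$S(t)$ on $H^s(\T^2)$.

\subsection{Existence of the Global Attractor in $H^s(\T^2)$}

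Let $\B$ be the closed ball of $H^1$ with center $0$ and radius
$\lambda_*^n$, and let $X\subset H^s$ be bounded. By \eqref{abs}, we may
apply Proposition \ref{prop:main} with $M_*$ and $\lambda_*$, starting
at time $T(X)$. Since $f_1=0$, \eqref{wdecay} and \eqref{vbound} give
\[
\dist_{H^s}\big(S(t)u_0,\B\big)\leq CR_*e^{-\gamma(t-T(X))/2},
\qquad u_0\in X,\ t\geq T(X).
\]
The earlier times are covered by the uniform bound in Theorem
\ref{thm2}. This proves part (i) of Theorem \ref{thm1}.

The set $\B$ is compact in $H^s$ and attracts all bounded sets. By the
standard existence theorem \cite{Te}, $S(t)$ has a global attractor
$\A_s\subset\B$. It is compact in $H^s$, satisfies $S(t)\A_s=\A_s$, and
contains every bounded invariant set.

Let $0<s'<1$. The two semigroups agree on $H^1$ by uniqueness, and
$\A_s$ is invariant and bounded in $H^{s'}$. Hence
$\A_s\subset\A_{s'}$, and by symmetry $\A=\A_s$ does not depend on $s$.

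\subsection{Regularity and Dimension of the Global Attractor}

The preceding argument also identifies $\A$ with the attractor in the
energy space, whose regularity is due to Goubet \cite{G3}. For
completeness we derive the remaining assertions of Theorem \ref{thm1}
from the estimates of Section 2. We use a quasi-stability inequality, as
in Chueshov and Lasiecka \cite{CL}.

\begin{lem}\label{lem:qs}
There are $\tau,N,C>0$ and $\theta<1$ such that the difference
$d=u_1-u_2$ of any two trajectories in $\A$ satisfies
\begin{gather}
\sup_{[0,\tau]}\|d(t)\|_{L^2}\leq C\|d(0)\|_{L^2},\label{lip}\\
\|d(\tau)\|_{L^2}\leq\theta\|d(0)\|_{L^2}
+C\sup_{[0,\tau]}\|P_Nd(t)\|_{L^2}.\label{qs}
\end{gather}
\end{lem}

\begin{proof}
We use the parameters \eqref{par} and $J=[0,\tau]$. Since $\A$ is
bounded in $H^s$, Proposition \ref{prop:short} gives
$\|u_j\|_{Y_L}\leq C$ for all large $\lambda$, with $C$ independent of
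$\lambda$. The difference solves
\begin{equation}\label{d}
i\partial_td+\Delta d+i\gamma d=(|u_1|^2+|u_2|^2)d+u_1u_2\bar d .
\end{equation}
We cut $J$ into a bounded number of intervals on which both
$\|u_j\|_Z$ are small, and apply \eqref{duh} and \eqref{T0} on each.
This gives $\|d\|_Y\leq C\|d(0)\|_{L^2}$, and in particular \eqref{lip}.

As $d\in L^\infty_tH^1\cap W^{1,\infty}_tH^{-1}$, we may pair \eqref{d}
with $d$ to obtain
\[
\frac{d}{dt}\|d\|_{L^2}^2+2\gamma\|d\|_{L^2}^2=\rho',\qquad
\rho(t)=2\im\int_0^t\!\int_{\T^2}u_1u_2\bar d^{\,2}\,dx\,dt' .
\]
Write $d^2=(Q_Nd)^2+(P_Nd)(d+Q_Nd)$, and let $p$ be the supremum in
\eqref{qs}. By the inequalities of H\"older and Bernstein, the second
term contributes at most $CNp\|d(0)\|_{L^2}$ to $\rho$. In the first
term we split $u_j=P_Ku_j+Q_Ku_j$. By \eqref{bil} and \eqref{Z}, the
products containing some $Q_Ku_j$ contribute at most
$C\lambda^{-s}\|d\|_Y^2$. By \eqref{nonres} with exponent zero, the
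remaining product contributes at most $C\lambda^{-1}\|d\|_Y^2$. Using
\eqref{ibp}, we conclude that
\[
\|d(\tau)\|_{L^2}^2\leq\big(e^{-2\gamma\tau}+C\lambda^{-s}\big)
\|d(0)\|_{L^2}^2+CNp\|d(0)\|_{L^2}.
\]
Fix $\lambda$ so large that the first coefficient is at most
$e^{-\gamma\tau}$. Completing the square gives \eqref{qs} with
$\theta=e^{-\gamma\tau/2}$.
\end{proof}

From now on $\tau$ and $N$ are fixed, and the constants may depend on
them. Every point of $\A$ lies on a complete trajectory $u:\R\to\A$.
Since $\A$ is bounded in $H^1$, $\partial_tu$ is bounded in $H^{-1}$.
Hence $d(t)=u(t+r)-u(t)$ satisfies $\|P_Nd(t)\|_{L^2}\leq C|r|$. We
apply \eqref{qs} at every initial time and take the supremum:
\[
(1-\theta)\sup_{t\in\R}\|u(t+r)-u(t)\|_{L^2}\leq C|r| .
\]
Thus $\partial_tu$ is bounded in $L^2$. By \eqref{NLS} and the embedding
$H^1\subset L^6$, so is $\Delta u$. This holds for almost every $t$, and
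then for every $t$ by continuity in $H^s$. Therefore $\A$ is bounded in
$H^2$.

In particular $\A$ is bounded in $L^\infty$. For two trajectories in
$\A$, \eqref{d} and \eqref{lip} now give
$\|\partial_tP_Nd\|_{L^2}\leq C\|d(0)\|_{L^2}$ on $[0,\tau]$. So the
supremum in \eqref{qs} may be replaced by a maximum over finitely many
fixed times, at the cost of a small increase of $\theta$. We obtain
$\theta_1<1$ and a Lipschitz map $\Psi$ from $(\A,\|\cdot\|_{L^2})$ to a
finite dimensional normed space such that, for
$\varphi_1,\varphi_2\in\A$,
\[
\|S(\tau)\varphi_1-S(\tau)\varphi_2\|_{L^2}\leq
\theta_1\|\varphi_1-\varphi_2\|_{L^2}+|\Psi(\varphi_1)-\Psi(\varphi_2)| .
\]

Put $\theta_2=(1+\theta_1)/2$. A subset of $\A$ of diameter at most $r$
can be cut into $n_0$ pieces on which $\Psi$ varies by at most
$(1-\theta_1)r/2$, with $n_0$ independent of $r$. The images of these
pieces under $S(\tau)$ have diameter at most $\theta_2r$. Since
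$S(\tau)\A=\A$, it follows that for every $j$ the set $\A$ is covered by
$n_0^j$ sets of diameter at most $C\theta_2^j$. Hence $\A$ has finite
fractal dimension in $L^2$. Interpolation with the bound in $H^2$ gives
the same conclusion in $H^\sigma$ for $0\leq\sigma<2$. The proof of
Theorem \ref{thm1} is complete.

\begin{thebibliography}{99}

\bibitem{Ab} M. Abounouh,
{\it Asymptotic behaviour for a weakly damped Schr\"odinger equation in
dimension two}, Appl. Math. Lett. {\bf 6} (1993), 29--32.

\bibitem{B1} J. Bourgain,
{\it Fourier transform restriction phenomena for certain lattice
subsets and applications to nonlinear evolution equations. I.
Schr\"odinger equations}, Geom. Funct. Anal. {\bf 3} (1993), 107--156.

\bibitem{B2} J. Bourgain,
{\it Refinements of Strichartz' inequality and applications to 2D-NLS
with critical nonlinearity}, Int. Math. Res. Not. (1998), 253--283.

\bibitem{CL} I. Chueshov and I. Lasiecka,
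{\it Long-time behavior of second order evolution equations with
nonlinear damping}, Mem. Amer. Math. Soc. {\bf 195} (2008), no.~912.

\bibitem{DPST} D. De Silva, N. Pavlovi\'c, G. Staffilani and N. Tzirakis,
{\it Global well-posedness for a periodic nonlinear Schr\"odinger
equation in 1D and 2D}, Discrete Contin. Dyn. Syst. {\bf 19} (2007),
37--65.

\bibitem{Gh} J.-M. Ghidaglia,
{\it Finite dimensional behavior for weakly damped driven Schr\"odinger
equations}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire {\bf 5}
(1988), 365--405.

\bibitem{G1} O. Goubet,
{\it Regularity of the attractor for a weakly damped nonlinear
Schr\"odinger equation}, Appl. Anal. {\bf 60} (1996), 99--119.

\bibitem{G2} O. Goubet,
{\it Regularity of the attractor for a weakly damped nonlinear
Schr\"odinger equation in $\R^2$}, Adv. Differential Equations {\bf 3}
(1998), 337--360.

\bibitem{G3} O. Goubet,
{\it Asymptotic smoothing effect for a weakly damped nonlinear
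Schr\"odinger equation in $\T^2$}, J. Differential Equations {\bf 165}
(2000), 96--122.

\bibitem{GM} O. Goubet and L. Molinet,
{\it Global attractor for weakly damped nonlinear Schr\"odinger
equations in $L^2(\R)$}, Nonlinear Anal. {\bf 71} (2009), 317--320.

\bibitem{HHK} M. Hadac, S. Herr and H. Koch,
{\it Well-posedness and scattering for the KP-II equation in a critical
space}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire {\bf 26} (2009),
917--941.

\bibitem{HK1} S. Herr and B. Kwak,
{\it Strichartz estimates and global well-posedness of the cubic NLS on
$\T^2$}, Forum Math. Pi {\bf 12} (2024), e14; arXiv:2309.14275.

\bibitem{HK2} S. Herr and B. Kwak,
{\it Global well-posedness of the cubic nonlinear Schr\"odinger
equation on $\T^2$}, arXiv:2502.17073.

\bibitem{HTT} S. Herr, D. Tataru and N. Tzvetkov,
{\it Global well-posedness of the energy-critical nonlinear
Schr\"odinger equation with small initial data in $H^1(\T^3)$},
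Duke Math. J. {\bf 159} (2011), 329--349.

\bibitem{Ki} N. Kishimoto,
{\it Remark on the periodic mass critical nonlinear Schr\"odinger
equation}, Proc. Amer. Math. Soc. {\bf 142} (2014), 2649--2660.

\bibitem{KK} A. Komech and E. Kopylova,
{\it On global attractors for 2D damped driven nonlinear Schr\"odinger
equations}, arXiv:2008.02741.

\bibitem{LW} Y. Li and Y. Wu,
{\it Global attractor for weakly damped forced KdV equation in low
regularity on $\T$}, arXiv preprint (2009).

\bibitem{M} L. Molinet,
{\it Global attractor and asymptotic smoothing effects for the weakly
damped cubic Schr\"odinger equation in $L^2(\T)$}, Dyn. Partial Differ.
Equ. {\bf 6} (2009), 15--34.

\bibitem{Sc} R. Schippa,
{\it Improved global well-posedness for mass-critical nonlinear
Schr\"odinger equations on tori}, arXiv:2312.16527.

\bibitem{Te} R. Temam,
{\it Infinite-Dimensional Dynamical Systems in Mechanics and Physics},
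2nd ed., Springer, New York, 1997.

\bibitem{Ts} K. Tsugawa,
{\it Existence of the global attractor for weakly damped, forced KdV
equation on Sobolev spaces of negative index}, Commun. Pure Appl. Anal.
{\bf 3} (2004), no.~2.

\bibitem{W} X. Wang,
{\it An energy equation for the weakly damped driven nonlinear
Schr\"odinger equations and its application to their attractors},
Physica D {\bf 88} (1995), 167--175.

\end{thebibliography}
\end{document}
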